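\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lamin}{\lambda_{\rm min}^+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[First Dirac and Laplace eigenvalues on surfaces]{Strict inequalities and sharp constants for the first Dirac and Laplace eigenvalues on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la_1$ and $\mu_1$ be the first positive eigenvalues of the Dirac and Laplace operators on a closed spin surface. Grosjean and Humbert constructed, in every conformal class, metrics with $\la_1^2\Vol\leqslant 4\pi+o(1)$ and $\mu_1\Vol\geqslant 8\pi-o(1)$, so that $\inf\la_1^2/\mu_1\leqslant\frac12$. We prove that
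$$\inf\frac{\la_1^2}{\mu_1}<\frac12$$
in positive genus whenever the harmonic spinors have a common zero, in particular when the Dirac operator is invertible. We also determine all spin tori on which the constant $4\pi$ is optimal. For the trivial spin structure we compute $\inf\la_1^2\Vol$ in every conformal class, which proves a conjecture of Karpukhin, M\'etras and Polterovich.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g,\sigma)$ is a closed connected Riemannian surface with a spin structure. For a metric $\bar g$ conformal to $g$, we write $\la_1(\bar g)$ and $\mu_1(\bar g)$ for the smallest positive eigenvalues of its Dirac operator and of its Laplacian. Agricola, Ammann and Friedrich \cite{aaf} asked whether $\la_1^2<\mu_1$ can happen on a torus. Grosjean and Humbert \cite{gh} (see also \cite{aghm}) showed that every conformal class contains metrics $g_\ep$ with
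\begin{equation}\label{GH}
\limsup_{\ep\to0}\la_1(g_\ep)^2\Vol_{g_\ep}(M)\leqslant4\pi,\qquad
\liminf_{\ep\to0}\mu_1(g_\ep)\Vol_{g_\ep}(M)\geqslant8\pi .
\end{equation}
Hence $\inf\la_1^2/\mu_1\leqslant\frac12$. On the sphere, the inequalities of B\"ar \cite{baer} and Hersch \cite{hersch} show that none of these constants can be improved. This leaves the following question.\\

\noindent{\it If $M$ has positive genus, can these inequalities be made strict?}\\

\noindent Our first result carries (\ref{GH}) to the next order.

\begin{thm}\label{main}
Assume that $M$ has positive genus and that all harmonic spinors vanish at some point $p\in M$. Then there are constants $\beta>0$, $\kappa\geqslant0$ and smooth metrics $g_\ep$ conformal to $g$ such that, as $\ep\to0$,
\begin{align}
\la_1(g_\ep)^2\Vol_{g_\ep}(M)&\leqslant4\pi+4(\beta-\kappa)\ep^2+o(\ep^2),\label{main_dir}\\
\mu_1(g_\ep)\Vol_{g_\ep}(M)&\geqslant8\pi+16\beta\ep^2+o(\ep^2).\label{main_lapla}
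\end{align}
\end{thm}

The numbers $\beta$ and $\kappa$ are the squared $L^2$ norms of two holomorphic $1$-forms defined in Section \ref{metrics}. The quotient of the right hand sides is $\frac12-\frac{\beta+\kappa}{2\pi}\ep^2+o(\ep^2)$, and we obtain

\begin{cor}\label{compar}
Under the assumptions of Theorem \ref{main},
$$\inf\frac{\la_1(\bar g)^2}{\mu_1(\bar g)}<\frac12,$$
where $\bar g$ runs over the conformal class of $g$.
\end{cor}

The assumption holds when the Dirac operator is invertible, hence for the three nontrivial spin structures of any torus. It also holds in genus at least $2$ when the kernel has complex dimension $2$, because a section of a line bundle of positive degree has a zero. It therefore covers all spin surfaces of genus $2$ and, by \cite{maier}, all spin structures of a generic surface of higher genus. Petrides \cite{petrides} proved that $\sup\mu_1\Vol>8\pi$ in every conformal class of positive genus, but his result gives no information on $\la_1$.

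We turn to the constant $4\pi$. Set
$$\lamin(M,g,\sigma)=\inf\la_1(\bar g)\Vol_{\bar g}(M)^{1/2},$$
so that $\lamin\leqslant2\sqrt\pi$ by (\ref{GH}). Whether equality characterizes the round sphere is recorded as open in \cite{wx}; see \cite{ah,ahm,mart} for partial results and references. We show that it does not, and we find all the equality cases in genus one.

Let $T_\tau=\C/\Gamma$ with $\Gamma=\Z+\tau\Z$ and $\tau=a+ib$, $b>0$, and let $\ell=2\pi/b$. The four spin structures $\sigma_\omega$ are indexed by $\omega\in\frac12\Gamma/\Gamma$. The spinors of $\sigma_\omega$ are the maps $\psi:\C\to\C^2$ with
$$\psi(z+\gamma)=e^{i\ell\im(\bar\omega\gamma)}\psi(z),\qquad\gamma\in\Gamma .$$
The trivial spin structure is $\sigma_0$.

\begin{thm}\label{trivial}
Let $|a|\leqslant\frac12$ and $|\tau|\geqslant1$. Then
$$\lamin(T_\tau,\sigma_0)^2=\min\Big(4\pi,\frac{4\pi^2}{b}\Big).$$
If $b\geqslant\pi$, the smooth minimizing metrics are exactly the flat ones. If $b<\pi$, there is no smooth minimizing metric.
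\end{thm}

This formula was conjectured by Karpukhin, M\'etras and Polterovich \cite{kmp}, who proved it for $b>2\pi$. For the other spin structures the answer involves the Green function $G$ of the flat torus $T_\tau$ with pole at $0$, normalized by $G\sim-\frac1{2\pi}\log|z|$.

\begin{thm}\label{nontrivial}
For $(T_\tau,\sigma_\omega)$ with $\omega\neq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] some conformal metric satisfies both $\la_1^2\Vol<4\pi$ and $\mu_1\Vol>8\pi$;
\item[(ii)] $\lamin<2\sqrt\pi$;
\item[(iii)] $\omega$ is not a global minimum point of $G$;
\item[(iv)] $\det\Hess G(\omega)<0$.
\end{enumerate}
\end{thm}

For example, on a rectangular torus $G$ is minimal at $\omega=\frac{1+\tau}2$ (see \cite{lw}). For this spin structure the Dirac operator is invertible and yet $\lamin=2\sqrt\pi$. Since $\sup\mu_1\Vol\to8\pi$ as $b\to\infty$ \cite{girouard}, the example also shows that $\frac12$ cannot be replaced in Corollary \ref{compar} by a smaller constant independent of the conformal class.

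One case of the question remains open. When the harmonic spinors have no common zero, as for $\sigma_0$, we do not decide whether $\inf\la_1^2/\mu_1<\frac12$.

The proof of Theorem \ref{main} occupies Sections \ref{metrics} to \ref{lapla}. As in \cite{ahm}, the test spinor is built from a harmonic spinor with a pole. The last three sections start from the link between minimizers and harmonic maps \cite{ammann09,kmp} and use the spectral curve of a harmonic torus \cite{ps,hitchin,bobenko}. The result of \cite{kmp} rests on an energy bound from \cite{flpp} which is effective when $\la_1^2\Vol<2\pi$. Our task is to reach $4\pi$.

\section{Generalized metrics}

We view $M$ as a Riemann surface and $\sigma$ as a square root $S$ of the canonical bundle. A spinor is a pair $\psi=(u,v)$ of sections of $S$ and $\bar S$. For the metric $|dz|^2$ of a holomorphic chart,
$$D\psi=2(v_z,-u_{\bar z}),\qquad\Delta=-4\partial_z\partial_{\bar z}.$$
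The harmonic spinors are thus the pairs $(\varphi_1,\bar\varphi_2)$ with $\varphi_i\in H^0(S)$. Integrals over $M$ are taken with respect to $dv_g$. By conformal covariance, the identities below can be checked in a chart, where we identify sections with their coefficients.

For smooth $f>0$, the eigenvalue equation of the Dirac operator of $f^2g$ reads $D\psi=\la f\psi$. We have (see \cite{ammann03,gh})
$$\mu_1(f^2g)=\inf_{\int f^2u=0}\frac{\int|\nabla u|^2}{\int f^2u^2},\qquad
\la_1(f^2g)=\inf J_f,\qquad J_f(\psi)=\frac{\int f^{-1}|D\psi|^2}{\int\langle D\psi,\psi\rangle},$$
$$\lamin=\inf\cF,\qquad\cF(\psi)=\frac{\big(\int|D\psi|^{4/3}\big)^{3/2}}{\int\langle D\psi,\psi\rangle},$$
where $\psi$ runs over the spinors with $\int\langle D\psi,\psi\rangle>0$. If $f\geqslant0$ is smooth with finitely many zeros, we call $f^2g$ a {\it generalized metric} and define $\mu_1(f^2g)$ and $J_f$ by the same formulas.

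\begin{lem}\label{gene}
Let $f^2g$ be a generalized metric and $f_\delta=f+\delta$ with $\delta>0$. Then $\la_1(f_\delta^2g)\leqslant J_f(\psi)$ for every admissible $\psi$, and $\mu_1(f_\delta^2g)\to\mu_1(f^2g)$ as $\delta\to0$.
\end{lem}

\begin{proof}
The first claim follows from $f_\delta\geqslant f$. For the second, $1/\mu_1(f_\delta^2g)$ is the supremum of $\min_c\int f_\delta^2(u-c)^2$ over the functions with $\int u=0$ and $\int|\nabla u|^2=1$. These functions are bounded in $L^2$, so the minimum converges uniformly in $u$.
\end{proof}

\begin{lem}\label{minimizer}
Let $M$ be a torus.
\begin{enumerate}
\item[(a)] If $\lamin<2\sqrt\pi$, then $\lamin$ is attained by a smooth metric.
\item[(b)] Let $U^2g$ be a smooth minimizing metric, scaled so that $\la_1=1$. Then every solution of $D\psi=U\psi$ has $|\psi|^2=cU$ for a constant $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Ammann's existence theorem \cite{ammann09}. It gives a minimizer with at most $\mathrm{genus}(M)-1$ conical points (see also \cite{kmp}). In (b), H\"older's inequality gives $\cF(\psi)\leqslant(\int U^2)^{1/2}=\lamin$ for $\psi\neq0$, with equality only if $|\psi|^2/U$ is constant.
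\end{proof}

\section{The metrics $(g_\ep)_\ep$}\label{metrics}

Let $p$ be as in Theorem \ref{main}, and let $z$ be a holomorphic coordinate centred at $p$. We may assume that $g=|dz|^2$ near $p$. We write $d$ for the distance to $p$, set $L=\log(1/\ep)$, and denote by $C$ constants independent of $\ep$.

There is a harmonic function $F:M\setminus\{p\}\to\C$ such that $F-1/z$ is smooth at $p$. The $1$-form $\nu=\overline{F_{\bar z}}\,dz$ is holomorphic on $M$. It is not zero, since otherwise $F$ would be a meromorphic function of degree one.

By Riemann--Roch, $h^0(S+p)-h^0(S-p)=1$, and by assumption $h^0(S-p)=h^0(S)$. Hence $S$ has a meromorphic section $\vartheta$ whose only pole is a simple pole at $p$. The $1$-form $\alpha=\vartheta^2$ has no residue, so we can scale $\vartheta$ so that
$$\eta=\alpha-F_z\,dz$$
is holomorphic on $M$. Replacing $\vartheta$ by $\vartheta+\varphi$ with $\varphi\in H^0(S)$ changes $\eta$ into $\eta+2\vartheta\varphi+\varphi^2$. The $L^2$ norm of this form is a proper function of $\varphi$, and we choose $\vartheta$ so that it is minimal. Then
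\begin{equation}\label{orth}
\int\vartheta\varphi\,\bar\eta=0\qquad\text{for all }\varphi\in H^0(S).
\end{equation}
We define
$$\beta=\int|\nu|^2>0,\qquad\kappa=\int|\eta|^2,\qquad w=\ep F,\qquad N=1+|w|^2,\qquad f_0=\frac{2\ep|\alpha|}{N}.$$
The function $f_0$ is smooth on $M$ and vanishes only at the zeros of $\vartheta$. Moreover $N$ is comparable to $1+\ep^2/d^2$, so that
\begin{equation}\label{f0}
f_0\leqslant\frac{C\ep}{\ep^2+d^2}.
\end{equation}
Let $(x_1,x_2,x_3)=N^{-1}(2\re w,2\im w,|w|^2-1)$. This is a smooth map from $M$ to $\mathbb S^2$. In the coordinate $z/\ep$, the metric $f_0^2g$ converges locally to the round metric of curvature one, and the $x_i$ converge to the coordinate functions of the sphere.

\begin{lem}\label{integrals}
As $\ep\to0$, we have $\int\alpha\bar\eta N^{-2}\to\kappa$ and
$$A_\ep:=\int f_0^2=4\pi+4(\beta+\kappa)\ep^2+o(\ep^2),\qquad
\sum_i\int|\nabla x_i|^2=8\pi+16\beta\ep^2+o(\ep^2).$$
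\end{lem}

\begin{proof}
The map $w:M\to\C\cup\{\infty\}$ has degree one, so $\ep^2\int(|F_z|^2-|\nu|^2)N^{-2}=\pi$. By dominated convergence,
$$\ep^2\int|F_z|^2N^{-2}=\pi+\beta\ep^2+o(\ep^2).$$
This gives the last formula, because $\sum|\nabla x_i|^2=8\ep^2(|F_z|^2+|\nu|^2)N^{-2}$. Next, $w/N$ is smooth on $M$ and
\begin{equation}\label{deriv}
(w/N)_z=\ep(F_z-w^2\nu)N^{-2},\qquad-(1/N)_{\bar z}=\ep\big(w\overline{F_z}+\bar w\bar\nu\big)N^{-2}.
\end{equation}
Stokes' formula gives $\int F_z\bar\eta N^{-2}=\int w^2\nu\bar\eta N^{-2}$, which tends to $0$. The two other formulas follow by writing $\alpha=F_z+\eta$.
\end{proof}

\begin{lem}\label{residual}
The functions $r_i=\Delta x_i-2f_0^2x_i$ satisfy $|r_i|\leqslant C\ep^2/(\ep^2+d^2)$.
\end{lem}

\begin{proof}
Write $x_i=X_i(w)$. Then $-4(X_i)_{w\bar w}=8X_iN^{-2}$ and $|(X_i)_{ww}|\leqslant C/N$. Since $w$ is harmonic,
$$r_i=8\ep^2x_iN^{-2}\big(|F_z|^2+|\nu|^2-|\alpha|^2\big)-8\ep^2\re\big((X_i)_{ww}F_z\bar\nu\big).$$
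Both terms are bounded by $C\ep^2d^{-2}N^{-1}$.
\end{proof}

The first Laplace eigenvalue of the sphere is triple, and we must keep it from splitting. Let $\bar\mu=A_\ep^{-1}\sum\int|\nabla x_i|^2=2+O(\ep^2)$. We look for a quadratic form $q=\sum q_{ij}x_ix_j$ such that $f=f_0\sqrt{1+q}$ satisfies
\begin{equation}\label{balance}
\int\langle\nabla x_i,\nabla x_j\rangle=\bar\mu\int f^2x_ix_j\qquad\text{for all }i,j.
\end{equation}
This is a linear system for $q$. Its matrix is the Gram matrix of the six products $x_ix_j$ in $L^2(f_0^2dv_g)$. By (\ref{f0}) this matrix converges to the corresponding one on $\mathbb S^2$, which is invertible. By Lemma \ref{residual}, the right hand side of the system is $O(\ep^2L)$. So for small $\ep$ there is a solution, and
\begin{equation}\label{q}
\|q\|_\infty\leqslant C\ep^2L,\qquad\int qf_0^2=0,\qquad\int f^2=A_\ep.
\end{equation}
The two equalities come from the trace of (\ref{balance}).

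We take $g_\ep=(f+\delta_\ep)^2g$ with $\delta_\ep>0$ small enough. By Lemma \ref{gene}, it suffices to estimate $J_f$ and $\mu_1(f^2g)$.

\section{Proof of relation (\ref{main_dir})}

The spinor $\psi_0=N^{-1}(\vartheta,\bar\vartheta w)$ is smooth on $M$, and $|\psi_0|^2=f_0/(2\ep)$. By (\ref{deriv}),
$$E_0:=D\psi_0-f_0\psi_0=\frac{2\ep}{N^2}\Big(-\bar\vartheta(\eta+w^2\nu),\ \vartheta(\bar w\bar\nu-w\bar\eta)\Big).$$
In $\langle E_0,\psi_0\rangle$ the terms containing $\nu$ add up to an imaginary number. Lemma \ref{integrals} then gives
\begin{equation}\label{E0}
\re\int\langle E_0,\psi_0\rangle=-2\ep\re\int\alpha\bar\eta N^{-2}=-2\kappa\ep+o(\ep).
\end{equation}

We now remove the main part of $E_0$. By (\ref{orth}) and Serre duality, there is a section $\chi$ of $\bar S$ with $\chi_z=\bar\vartheta\eta$. It is smooth away from $p$. It is also bounded, because near $p$ the right hand side is $c/\bar z+O(1)$ and $(z/\bar z)_z=1/\bar z$. Let $0\leqslant c_\ep\leqslant1$ be a smooth function equal to $0$ for $d\leqslant\ep$ and to $1$ for $d\geqslant2\ep$, with $|\nabla c_\ep|\leqslant C/\ep$. Set
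$$\psi_1=(0,\ep c_\ep\chi),\qquad\psi=\psi_0+\psi_1,\qquad E=D\psi-f_0\psi_0=E_0+D\psi_1.$$
Since $D\psi_1=2\ep(c_\ep\bar\vartheta\eta+\chi\,\partial_zc_\ep,0)$, we have
$$f_0^{-1}|E|^2\leqslant C\ep\Big(N(c_\ep-N^{-2})^2+|w|^2N^{-2}\Big)+C\ep^2f_0^{-1}|\nabla c_\ep|^2 .$$
The expression in brackets is bounded, since $N\leqslant C$ where $c_\ep\neq0$, and it tends to $0$ away from $p$. The integral of the last term is $O(\ep^3)$, since $f_0\geqslant1/(C\ep)$ on the support of $\nabla c_\ep$. Therefore
$$\int f_0^{-1}|E|^2=o(\ep),\qquad\int|\langle E,\psi_0\rangle|=o(1),$$
the second estimate following from the first by Cauchy--Schwarz. Together with (\ref{q}), this gives
$$\int f^{-1}|D\psi|^2=\frac{A_\ep}{2\ep}+2\re\int\langle E,\psi_0\rangle+o(\ep).$$
On the other hand, $D$ is symmetric and $\langle D\psi_1,\psi_1\rangle=0$, so
$$\int\langle D\psi,\psi\rangle=\frac{A_\ep}{2\ep}+2\re\int\langle E,\psi_0\rangle-\re\int\langle E_0,\psi_0\rangle=\frac{2\pi+o(1)}{\ep}.$$
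By (\ref{E0}), the difference of these two quantities is $-2\kappa\ep+o(\ep)$. Hence $J_f(\psi)=1-\kappa\ep^2/\pi+o(\ep^2)$, and
$$J_f(\psi)^2A_\ep=4\pi+4(\beta-\kappa)\ep^2+o(\ep^2).$$
This proves (\ref{main_dir}).

\section{Proof of relation (\ref{main_lapla})}\label{lapla}

In this section, $\|u\|^2=\int f^2u^2$, and orthogonality refers to this norm. We write $\|\nabla u\|_2^2=\int|\nabla u|^2$.

\begin{lem}\label{gap}
For small $\ep$, every $u$ orthogonal to $1,x_1,x_2,x_3$ satisfies $\|\nabla u\|_2^2\geqslant3\|u\|^2$.
\end{lem}

\begin{proof}
Otherwise, along a sequence $\ep\to0$, there are such functions with $\|u\|=1$ and $\|\nabla u\|_2^2\leqslant3$. Let $B_j=\{d<2^j\ep\}$ as long as this disc lies in the flat chart, and let the next $B_j$ be $M$. The mean of $u$ on $B_0$ is bounded, because $f\geqslant1/(C\ep)$ there. By the Poincar\'e inequality, the means on consecutive $B_j$ differ by at most $C$, and $\int_{B_j}u^2\leqslant C(1+j)^24^j\ep^2$. With (\ref{f0}) we get
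$$\int_{M\setminus B_J}f^2u^2\leqslant C\sum_{j>J}j^24^{-j}.$$
So, in the coordinate $z/\ep$, a subsequence converges weakly in $H^1_{\rm loc}$ without loss of mass. The limit is a function on the round sphere with $L^2$ norm $1$ and Dirichlet integral at most $3$. It is orthogonal to the constants and to the coordinate functions. This is impossible, since the next eigenvalue of the sphere is $6$.
\end{proof}

Let $x$ be a linear combination of the $x_i$ and let $r=\Delta x-\bar\mu f^2x$. By (\ref{f0}), (\ref{q}) and Lemma \ref{residual},
$$\|f^2\|_{L^{8/7}}\leqslant C\ep^{-1/4},\qquad\|r\|_{L^{8/7}}\leqslant C\ep^{7/4}L\|x\|.$$
If $\int f^2u=0$, the first bound and the Sobolev--Poincar\'e inequality of $g$ give $\|u\|_{L^8}\leqslant C\ep^{-1/4}\|\nabla u\|_2$. Hence
\begin{equation}\label{cross}
\Big|\int ru\Big|\leqslant C\ep^{3/2}L\,\|x\|\,\|\nabla u\|_2 .
\end{equation}
Also, the mean $\bar x$ of $x$ with respect to $f^2dv_g$ equals $-(\bar\mu A_\ep)^{-1}\int r$. So $\|x\|\leqslant2\|x-\bar x\|$ for small $\ep$.

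Now take any $u$ with $\int f^2u=0$. Write $u=(x-\bar x)+u'$ with $x$ as above and $u'$ orthogonal to $1,x_1,x_2,x_3$. By (\ref{balance}), $\|\nabla x\|_2^2=\bar\mu\|x\|^2\geqslant\bar\mu\|x-\bar x\|^2$. Moreover $\int\langle\nabla x,\nabla u'\rangle=\int ru'$. Lemma \ref{gap} and (\ref{cross}) then give
$$\|\nabla u\|_2^2-\bar\mu\|u\|^2\geqslant\frac14\|\nabla u'\|_2^2-C\ep^{3/2}L\|x\|\,\|\nabla u'\|_2\geqslant-C\ep^3L^2\|u\|^2 .$$
Thus $\mu_1(f^2g)\geqslant\bar\mu-o(\ep^2)$. By Lemma \ref{integrals}, $\bar\mu A_\ep=8\pi+16\beta\ep^2+o(\ep^2)$. This proves (\ref{main_lapla}) and Theorem \ref{main}.

\section{The spectral curve}\label{curve}

From now on, $M=T_\tau$ carries the flat metric $|dz|^2$, of area $b$, and a spin structure $\sigma_\omega$. Let $\psi=(u,v)$ be a smooth nowhere vanishing solution of
\begin{equation}\label{nld}
D\psi=U\psi,\qquad U=|\psi|^2 .
\end{equation}
We set
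$$W=\int U^2,\qquad\rho=\sqrt{W/b},\qquad\phi=\log U,\qquad Q=2(\bar vu_z-u\bar v_z),\qquad V=Q/U .$$
By Lemma \ref{minimizer}, every smooth minimizing metric is, up to scale, of the form $U^2|dz|^2$ for such a solution, and then $W=(\lamin)^2$.

The construction in this section is classical; see \cite{hitchin,bobenko,taimanov}. We give the details in our normalization. For $s\in\C^*$, let
$$\Omega_s=\frac12\begin{pmatrix}\phi_z&V/s\\U/s&-\phi_z\end{pmatrix}dz+\frac12\begin{pmatrix}-\phi_{\bar z}&-sU\\-s\bar V&\phi_{\bar z}\end{pmatrix}d\bar z .$$
By (\ref{nld}), the unitary matrix $\Psi=U^{-1/2}\left(\begin{smallmatrix}u&-\bar v\\v&\bar u\end{smallmatrix}\right)$ satisfies $d\Psi=\Omega_1\Psi$. The integrability conditions are
$$Q_{\bar z}=0,\qquad4\phi_{z\bar z}=|V|^2-U^2 .$$
It follows that $\int|V|^2=W$, that $Q$ is a nonzero constant, and that $d-\Omega_s$ is flat for every $s$. This connection is unitary for $|s|=1$, and $\Omega_{-s}=K\Omega_sK$ with $K=\mathrm{diag}(1,-1)$.

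We use the following theorem of Pinkall and Sterling \cite{ps}, in the form given in \cite{bfpp}: doubly periodic solutions of the sinh-Gordon equation are of finite type. It means that there is a nonzero trace-free $\Gamma$-periodic Laurent polynomial $\xi(z,s)=\sum_{|j|\leqslant n_0}\xi_j(z)s^j$, skew-Hermitian for $|s|=1$, such that
$$d\xi=[\Omega_s,\xi],\qquad\xi(z,-s)=K\xi(z,s)K.$$
We may assume $\xi_{-n_0}\not\equiv0$. The determinant of $\xi$ does not depend on $z$. The terms of lowest order in $s$ then show that $\xi_{-n_0}$ is a nonzero constant multiple of $\left(\begin{smallmatrix}0&V\\U&0\end{smallmatrix}\right)$, so $n_0$ is odd. As a function of $\zeta=s^2$, the determinant has a pole of odd order at $0$ and is nonnegative on the unit circle.

Let $\Sigma$ be the compact Riemann surface of $\sqrt{-\det\xi}$, a double cover of the $\zeta$-sphere with sheet involution $\iota$. It has a branch point $p$ over $\zeta=0$ and none over the unit circle. We set
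$$\Sigma_+=\{|\zeta|\leqslant1\}\subset\Sigma.$$
This is a connected bordered surface. Its boundary consists of one circle, or of two circles exchanged by $\iota$.

The holonomy of $d-\Omega_s$ commutes with $\xi$. So each point of $\Sigma$ over $\zeta=s^2\in\C^*$ defines an eigenline of $\xi$, spanned by a solution of
\begin{equation}\label{floquet}
de=\Omega_se,\qquad e(z+\gamma)=m_\gamma e(z),\qquad\gamma\in\Gamma.
\end{equation}
The $m_\gamma$ are holomorphic functions on $\Sigma\setminus\zeta^{-1}\{0,\infty\}$, and $m_\gamma\circ\iota=1/m_\gamma$. Write
$$m_\gamma=\exp\tfrac12(k^*\gamma-k\bar\gamma).$$
The pair $(k,k^*)$ is locally holomorphic. It is defined up to adding $(\la,\bar\la)$ with $\la$ in the lattice $\Lambda=\ell\Gamma$. Hence $k$ is a well defined map to $\C/\Lambda$, a torus of area $2\pi\ell$, and
$$h=k^*-\bar k$$
is a well defined function.

\begin{lem}\label{spectral}
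\begin{enumerate}
\item[(a)] We have $k\circ\iota=-k$ and $h\circ\iota=-h$. The function $h$ vanishes on $\partial\Sigma_+$, and $k=\ell\omega$ over $\zeta=1$.
\item[(b)] The map $k$ extends holomorphically to $p$, with $k(p)=0$ and $dk(p)\neq0$. Near $p$, $h=\rho^2/k+O(1)$.
\item[(c)] The area of $k:\Sigma_+\to\C/\Lambda$, counted with multiplicity, is
$$\cA=\pi\rho^2=\frac{W}{4\pi}\cdot2\pi\ell.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) On the boundary, $|m_\gamma|=1$ for all $\gamma$, which means $h=0$. Over $\zeta=1$ the $m_\gamma$ are the multipliers of $\Psi$, that is, those of $\sigma_\omega$.

(b) Near $p$, the function $s$ is a coordinate on $\Sigma$. Since $\xi_{-n_0}$ has distinct eigenvalues, the eigenline is spanned by $(1,r(z,s))$, where $r$ is periodic in $z$, holomorphic in $s$, and $r(z,0)=U/\sqrt Q$. The logarithmic differential of the first component of $e$ is the closed periodic form
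$$\tfrac12(\phi_z+Vr/s)\,dz-\tfrac12(\phi_{\bar z}+sUr)\,d\bar z.$$
Its periods are those of its mean value. Therefore
$$k^*=\frac1{sb}\int Vr=\frac{\sqrt Q}{s}+O(1),\qquad k=\frac sb\int Ur=\frac{\rho^2s}{\sqrt Q}+O(s^2).$$

(c) We have $d(h\,dk)=dk\wedge d\bar k$. By (a), (b) and Stokes' formula, $\int_{\Sigma_+}dk\wedge d\bar k=-2\pi i\rho^2$.
\end{proof}

The boundary $\partial\Sigma_+$ is the union of two arcs exchanged by $\iota$, each parametrized by $s=e^{it}$ with $t\in[0,\pi]$. We write $k=x+iy$ and use a dot for $d/dt$.

\begin{lem}\label{speed}
On each arc, $|\dot k|\leqslant\rho$, and equality at one point forces $U$ to be constant. Moreover $\int_0^\pi|\dot y|\,dt\leqslant\pi\rho/\sqrt2$.
\end{lem}

\begin{proof}
Choose $e$ in (\ref{floquet}) of unit length and smooth in $t$. Then $d\langle\dot e,e\rangle=\langle\dot\Omega e,e\rangle$, so
$$\dot m_\gamma/m_\gamma=\int_z^{z+\gamma}\langle\dot\Omega e,e\rangle .$$
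The matrix $\dot\Omega(\gamma)$ has norm $\frac12|\gamma V/s+\bar\gamma sU|$. Averaging over $z$, we get
$$\big|\im(\dot k\bar\gamma)\big|\leqslant\frac1{2b}\int|\gamma V/s+\bar\gamma sU|.$$
This holds for $\gamma\in\Gamma$, hence for all $\gamma\in\C$ by homogeneity and continuity. So $|\dot k|\leqslant\frac1{2b}\int(|V|+U)\leqslant\rho$, and the last inequality is strict unless $U$ is constant. For the last claim, take $\gamma=1$ and apply Cauchy--Schwarz, using $\int_0^\pi|V/s+sU|^2dt=\pi(|V|^2+U^2)$.
\end{proof}

\section{Proof of Theorem \ref{trivial}}

The main step is the following rigidity statement.

\begin{prop}\label{rigid}
If $\omega=0$, $b\geqslant\pi$ and $W\leqslant4\pi$, then $U$ is constant.
\end{prop}

\begin{proof}
The assumptions give $\ell\leqslant2$, $\rho\leqslant2$ and $\cA\leqslant2\pi\ell$. The lattice $\Lambda$ is generated by $\ell$ and $\ell a+2\pi i$. Thus $y$ is defined modulo $2\pi$, and we take it in $[-\pi,\pi]$.

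\medskip\noindent{\it Step 1: reduction to a single sheet.}
Since $\omega=0$, both boundary arcs start and end at points where $k=0$. By Lemma \ref{speed}, the variation of $y$ on each arc is at most $\sqrt2\,\pi<2\pi$. So the continuous determination of $y$ which starts at $0$ also ends at $0$, and
$$y_0:=\max_{\partial\Sigma_+}|y|\leqslant\pi/\sqrt2 .$$
The band $\{|y|>y_0\}$ of $\C/\Lambda$ is connected and does not meet $k(\partial\Sigma_+)$. All its points therefore have the same number $n$ of preimages in $\Sigma_+$, counted with multiplicity.

Let $\tilde y$ be a smooth $2\pi$-periodic function of $y$ equal to $y$ on $[-y_0,y_0]$. We integrate the identity $dx\wedge dy=(1-\tilde y')\,dx\wedge dy-d(\tilde y\,dx)$ over $\Sigma_+$ and obtain
\begin{equation}\label{area}
\cA=2\pi\ell\,n-\int_{\partial\Sigma_+}y\,dx .
\end{equation}
On each arc, Wirtinger's inequality and Lemma \ref{speed} give
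$$\Big|\int y\,dx\Big|\leqslant\frac12\int_0^\pi(y^2+\dot x^2)\,dt\leqslant\frac12\int_0^\pi|\dot k|^2dt\leqslant\frac\cA2 .$$
So $|\cA-2\pi\ell n|\leqslant\cA$. If $n\neq1$, this must be an equality, because $\cA\leqslant2\pi\ell$. Then $|\dot k|=\rho$ and $U$ is constant. We now assume $n=1$ and derive a contradiction.

\medskip\noindent{\it Step 2: an estimate on the circle $y=\pi$.}
The preimage of this circle is a closed curve, which $k$ maps diffeomorphically onto the circle. Cut $\Sigma_+$ along this curve. We get a bordered surface $\cP$, not necessarily connected, whose boundary consists of $\partial\Sigma_+$ and two circles $C_\pm$ on which $y=\pm\pi$. On $\cP$, the map $k$ lifts to $\C/\ell\Z$, with $k(p)=0$. The function
$$Y=y+\frac i2h=\frac{k-k^*}{2i}$$
is meromorphic on $\cP$. Its only pole is at $p$, where $Y=i\rho^2/(2k)+O(1)$, and $Y=y$ on $\partial\Sigma_+$. It is not constant on any open set, because $e^{-iY}=m_1$ is a nonconstant function on $\Sigma$. In particular $y_0>0$.

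On $C_+$, expand $h=\sum h_je^{ibjx}$. Since $\iota$ preserves the cut and $h\circ\iota=-h$, we have $h_0=0$. For $j\neq0$ we apply the residue theorem on $\cP$ to the form $Ye^{-ibjk}dk$.
\begin{itemize}
\item The pole contributes a term of modulus $\pi\rho^2\leqslant2\pi\ell$.
\item The integrals over $C_\pm$ have moduli $\frac\ell2|h_j|e^{\pm\pi bj}$, since $h$ takes the same values on both circles.
\item The integral over $\partial\Sigma_+$ equals $(ibj)^{-1}\int e^{-ibjk}dy$. By Lemma \ref{speed}, its modulus is at most $\sqrt2\,\ell\,e^{b|j|y_0}$.
\end{itemize}
Since $b\geqslant\pi$ and $\pi^2(1-1/\sqrt2)>\log16$, we find
$$\frac{|h_j|}2\leqslant\frac{2\pi+\sqrt2\,e^{\pi b|j|/\sqrt2}}{2\sinh(\pi b|j|)}\leqslant2e^{-\pi^2(1-1/\sqrt2)|j|}\leqslant2\cdot16^{-|j|}.$$
The sum over $j\neq0$ is at most $\frac4{15}$. So $Y(C_\pm)$ lies in the closed disc $B_\pm$ of centre $\pm\pi$ and radius $\frac13$. These discs do not meet the segment $I=[-y_0,y_0]$. Note that $I=Y(\partial\Sigma_+)$, because the two arcs start at $y=0$ and are exchanged by $\iota$.

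\medskip\noindent{\it Step 3: the sign of the boundary term.}
By the argument principle, $Y$ takes every value outside $I\cup B_+\cup B_-$ exactly once on $\cP$. It takes no value of $I$ at an interior point. Indeed, such a value is also taken at a point of $\partial\Sigma_+$. By the open mapping theorem, some nearby nonreal value would then be taken twice.

The map $\theta\mapsto\frac{y_0}2(\theta+1/\theta)$ is a biholomorphism from the unit disc onto the complement of $I$ in the Riemann sphere. So we can write
$$Y=\frac{y_0}2\Big(\theta+\frac1\theta\Big)$$
with $\theta$ holomorphic and $|\theta|<1$ on $\cP\setminus\partial\Sigma_+$. Since $|\theta|\to1$ at $\partial\Sigma_+$, the function $\theta$ extends analytically across $\partial\Sigma_+$. Its only zero is a simple zero at $p$, and it has winding number $0$ along $C_\pm$. Hence
$$\int_{\partial\Sigma_+}\theta\,dY=-\frac{y_0}2\int_{\partial\Sigma_+}\frac{d\theta}\theta=-i\pi y_0 .$$
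On $C_\pm$ we have $|\theta|\leqslant y_0/|Y|\leqslant y_0/2$. The form $\theta\,dk$ is holomorphic on $\cP$, and each $C_\pm$ has length $\ell$ for $|dk|$. Therefore
$$\Big|\int_{\partial\Sigma_+}\theta\,dk\Big|\leqslant\ell y_0.$$
On $\partial\Sigma_+$ we have $y=y_0\re\theta$ and $dx=dk-i\,dY$, so
$$-\int_{\partial\Sigma_+}y\,dx=\pi y_0^2-y_0\re\int_{\partial\Sigma_+}\theta\,dk\geqslant(\pi-\ell)y_0^2>0 .$$
Now (\ref{area}) gives $\cA>2\pi\ell$, a contradiction.
\end{proof}

To reach the remaining conformal classes, we let $\tau$ vary. Let $\Theta(\tau)=\lamin(T_\tau,\sigma_0)^2$. This function on the upper half plane is invariant under $SL_2(\Z)$.

\begin{lem}\label{moduli}
The function $\Theta$ is continuous. If $\Theta(\tau)$ is attained by a smooth metric, then $\tau$ is not a local minimum of $\Theta$.
\end{lem}

\begin{proof}
The conformal classes near $\tau$ are represented by the flat metrics $|dz-t\,d\bar z|^2/(1-|t|^2)$ on $T_\tau$, with $t\in\C$ small. They all have the same area element. Their Dirac operators are
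$$D_t(u,v)=2(1-|t|^2)^{-1/2}\,(v_z+\bar t\,v_{\bar z},\ -u_{\bar z}-t\,u_z).$$
Let $\cF_t$ be the corresponding functional. It does not change if a constant is added to $\psi$. For $\psi$ of mean zero, the Calder\'on--Zygmund and Sobolev inequalities give $\|\nabla\psi\|_{L^{4/3}}+\|\psi\|_{L^4}\leqslant C\|D\psi\|_{L^{4/3}}$. Hence $|1/\cF_t-1/\cF_0|\leqslant C|t|$ uniformly in $\psi$, which proves continuity.

If $\psi$ is the solution of (\ref{nld}) given by a smooth minimizer, then $\cF_0(\psi)^2=W=\Theta(\tau)$ and
$$\log\cF_t(\psi)=\log\cF_0(\psi)+\frac1W\re\int\langle(D_t-D)\psi,\psi\rangle+o(t)=\log\cF_0(\psi)-\frac bW\re(tQ)+o(t).$$
Since $Q\neq0$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
Assume first that $b\geqslant\pi$. The flat metric has $\la_1=\ell$, so $\Theta(\tau)\leqslant\ell^2b=4\pi^2/b\leqslant4\pi$. By Proposition \ref{rigid}, every smooth minimizer is flat. If $\Theta(\tau)<4\pi^2/b$, Lemma \ref{minimizer} would provide a smooth minimizer which is not flat. So $\Theta(\tau)=4\pi^2/b$.

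Now consider the compact set $\{|a|\leqslant\frac12,\ |\tau|\geqslant1,\ b\leqslant\pi\}$. Suppose that the minimum of $\Theta$ on this set is less than $4\pi$. By the first part, it is attained at a point with $b<\pi$. By modular invariance, this point is a local minimum of $\Theta$ in the upper half plane. This contradicts Lemmas \ref{minimizer} and \ref{moduli}. Since $\Theta\leqslant4\pi$ by (\ref{GH}), we get $\Theta=4\pi$ on the whole set. In particular $\Theta$ is locally constant near each of its points with $b<\pi$. By Lemma \ref{moduli}, there is no smooth minimizer at such a point.
\end{proof}

\section{Proof of Theorem \ref{nontrivial}}

Let $\omega\neq0$. It is clear that (i) implies (ii). We prove (iv)$\Rightarrow$(i), (iii)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iii).

\begin{proof}[Proof that {\rm(iv)} implies {\rm(i)}]
The Dirac operator is invertible, so Theorem \ref{main} applies with $p=0$. We may take $F=-4\pi G_z$ and $\vartheta^2=\wp(\omega)-\wp$. Indeed, this square root is periodic along $2\omega$ and has the multipliers of $\sigma_\omega$. The forms $\nu$ and $\eta$ have constant coefficients. Evaluating them at $\omega$, where $\vartheta$ vanishes, we find $|\nu|=4\pi G_{z\bar z}$ and $|\eta|=4\pi|G_{zz}(\omega)|$. So
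$$\beta-\kappa=4\pi^2b\,\det\Hess G(\omega)<0,$$
and (\ref{main_dir}) and (\ref{main_lapla}) give (i).
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(iv)}]
We use the theorem of Bergweiler and Eremenko \cite{be}, which refines a result of Lin and Wang \cite{lw}: if $\det\Hess G\geqslant0$ at some half period, then the three half periods are the only critical points of $G$. In that case the indices of $\nabla G$ at these points add up to $-1$. Each index is at least $-1$, because $\Hess G$ has positive trace. So $G$ has only one local minimum, and $\omega$ is the global minimum point if $\det\Hess G(\omega)>0$.

If $\det\Hess G(\omega)=0$, recall from \cite{be} that near $\tau$ the determinant has the sign of the imaginary part of a nonconstant holomorphic function of $\tau$. So $\tau$ is a limit of parameters for which the determinant is positive. By continuity, $\omega$ is again a global minimum point.
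\end{proof}

Assume now (ii). Lemma \ref{minimizer} gives a solution of (\ref{nld}) with $W<4\pi$ and $\la_1(U^2|dz|^2)=1$. We use the notation of Section \ref{curve}, and set $\mathcal O=k(\Sigma_+\setminus\partial\Sigma_+)$. This is an open subset of $\C/\Lambda$ containing $0$.

\begin{lem}\label{omit}
The point $\ell\omega$ does not belong to $\mathcal O$.
\end{lem}

\begin{proof}
Suppose that $k=\ell\omega$ at an interior point. This point is not $p$, so $0<|s|<1$. Let $e\neq0$ solve (\ref{floquet}), and put $(e_1,e_2)=\exp(-hz/2)\,e$. This vector has the multipliers of $\sigma_\omega$. The functions $u_1=U^{1/2}e_1$ and $v_1=sU^{1/2}e_2$ satisfy
$$2(u_1)_{\bar z}=-Uv_1,\qquad2(v_1)_z=Uu_1-hv_1 .$$
Let $I_1=\int Ue_1\bar e_2$, $I_2=\int Ve_2\bar e_1$ and $a_j=\int|e_j|^2$. An integration by parts gives
$$\int U|u_1|^2-\int U|v_1|^2=hs\bar I_1 .$$
The identities $\int\partial_z|e_j|^2=0$ read
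$$ha_1=I_2/s-\bar sI_1,\qquad ha_2=I_1/s-\bar sI_2.$$
Eliminating $I_2$, we obtain
$$\int U|u_1|^2-\int U|v_1|^2=\frac{|h|^2|s|^2(a_2+|s|^2a_1)}{1-|s|^4}.$$
The operator $U^{-1}D$ has no eigenvalue in $(-1,1)$, so $\int U^{-1}|D\varphi|^2\geqslant\int U|\varphi|^2$ for every spinor $\varphi$. With $\varphi=(u_1,0)$, this shows that the left hand side above is nonpositive. Hence $h=0$, and $(u_1,v_1)$ solves $D\varphi=U\varphi$.

By Lemma \ref{minimizer}(b), nonzero solutions of this equation have no zero. The space of solutions thus has dimension at most $2$, and it is spanned by the columns of $U^{1/2}\Psi$. So $(e_1,se_2)$ is parallel for $d-\Omega_1$, while $(e_1,e_2)$ is parallel for $d-\Omega_s$. Comparing the two expressions for $\partial_ze_1$ gives $(s-1/s)Ve_2=0$. Thus $e_2=0$, and then $e_1=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
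We use a potential of the kind familiar from the theory of quadrature domains \cite{sakai}. The form $-\frac12\re(h\,dk)$ on $\Sigma_+\setminus\{p\}$ is closed and $\iota$-invariant, and its period around $p$ is zero. The quotient by $\iota$ is a punctured disc, so this form has an $\iota$-invariant primitive $H_0$. Since $h=0$ on $\partial\Sigma_+$, we can normalize it so that $H_0$ and $dH_0$ vanish there. Where $k$ is a coordinate, $\Delta H_0=-1$. Near $p$, $H_0=-\frac{\rho^2}2\log|k|+O(1)$.

For $c\in\C/\Lambda$, let $n(c)$ be the number of interior points of $\Sigma_+$ where $k=c$, and let $H(c)$ be the sum of the values of $H_0$ at these points. Both are counted with multiplicity. The function $n$ is bounded, $H$ is continuous away from $0$, and $H=0$ outside $\mathcal O$. By Green's formula, $\Delta H=\cA\,\delta_0-n$ in the sense of distributions.

The Green function of $\C/\Lambda$ is $G(c/\ell)$. So the function $P(c)=H(c)-\cA\,G(c/\ell)$ satisfies
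$$\Delta P=\frac W{4\pi}-n .$$
It is therefore of class $C^1$, and it is strictly subharmonic on $\mathcal O$, where $n\geqslant1>W/4\pi$. Hence $P<\max P$ on $\mathcal O$, and the maximum is attained at some $c_0\notin\mathcal O$. By Lemma \ref{omit}, $H$ vanishes at $\ell\omega$ as well as at $c_0$. If $\omega$ were a global minimum point of $G$, we would have
$$P(\ell\omega)=-\cA\,G(\omega)\geqslant-\cA\,G(c_0/\ell)=\max P,$$
and so $\nabla P(\ell\omega)=0$.

By Lemma \ref{spectral}, $\ell\omega$ is the image of a point of $\partial\Sigma_+$. Near this point, $k-\ell\omega$ is a power of a local coordinate. So $\mathcal O$ contains a disc with $\ell\omega$ on its boundary. Hopf's boundary lemma in this disc gives $\nabla P(\ell\omega)\neq0$. This contradiction proves (iii) and Theorem \ref{nontrivial}.
\end{proof}

\end{document}
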